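\documentclass[12pt,a4paper,leqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{exa}[thm]{Example}

\newcommand{\bP}{\mathbb{P}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\aut}{\operatorname{Aut}}
\newcommand{\sm}{{\operatorname{sm}}}
\newcommand{\sing}{{\operatorname{sing}}}

\title{Non--uniform points of hypersurfaces via biduality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Projecting an integral complex hypersurface $X$ from an outer point usually gives a covering with full symmetric monodromy. We give a short proof that the points where this fails lie in finitely many linear spaces of codimension $2$, whatever the singularities of $X$. In place of focal loci, the proof uses biduality, B\'ezout's theorem and Zariski's theorem on transverse lines. It also shows that these points form exactly the complement of $X$ in a finite union of linear spaces.
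\end{abstract}
\maketitle

\section{Introduction}
The purpose of this paper is to give a simpler proof of a theorem of Cifani, Cuzzucoli and Moschetti \cite{CCM}. Throughout, $X\subset\bP^{n+1}$ is an irreducible and reduced complex hypersurface of degree $d$. Each point $P\notin X$ defines a finite projection $\pi_P\colon X\to\bP^n$, whose monodromy group $M(\pi_P)$ is a transitive subgroup of $S_d$.

\begin{defn}
A point $P\notin X$ is \emph{uniform} when $M(\pi_P)$ is all of $S_d$. The remaining points of $\bP^{n+1}\smallsetminus X$ form the \emph{non--uniform locus} $\cW(X)$.
\end{defn}

Pirola and Schlesinger \cite{PS} showed that $\cW(X)$ is finite for every plane curve, and the same was obtained for smooth surfaces in \cite{CMS}. For $n\geq2$, the main theorem of \cite{CCM}, Theorem 1.2 there, places $\cW(X)$ inside a finite union of linear spaces of codimension $2$, with one possible exception. In the exceptional case $X^\sing$ would consist of at least two copies of $\bP^{n-1}$, and $\cW(X)$ of rational curves lying in the tangent cones at the singular points. Cifani and Moschetti \cite[Theorem 1.3]{CM} later excluded this case. They also treated projections from smooth points of $X$, which we do not consider.

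Both proofs study the focal scheme of a family of multitangent lines, and split into four cases according to the type of tangency. The last case requires an extension of a result of De Poi on congruences of lines \cite[Lemma 3.8]{CCM}, followed in \cite{CM} by a local study of tangent cones. We dispense with all of this, and obtain a more precise statement.

\begin{thm}\label{thm:main}
For every irreducible, reduced hypersurface $X\subset\bP^{n+1}$, $n\geq1$, there are finitely many linear spaces $\Lambda_1,\dots,\Lambda_r$ of codimension at least $2$ such that
$$\cW(X)=(\Lambda_1\cup\dots\cup\Lambda_r)\smallsetminus X.$$
In particular, $\cW(X)$ always lies in a finite union of linear spaces of codimension $2$.
\end{thm}

This contains \cite[Theorem 1.2]{CCM}, since the exceptional alternative is never needed (see Remark \ref{rmk:reading}). To our knowledge the equality is new. We also recover \cite[Theorem 1.3]{CCM}.

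\begin{cor}\label{cor:smooth}
If $X$ is smooth, then $\cW(X)$ is finite.
\end{cor}

The proof follows a single integer, the degree of the reduced branch locus of $\pi_P$. As long as it is constant, so is the monodromy. When $P\notin X$ moves in a linear space $\Lambda$, biduality shows that this degree is constant away from finitely many proper \emph{linear} subspaces of $\Lambda$. Induction on $\dim\Lambda$ then gives the linearity of $\cW(X)$, and it only remains to find one uniform point in each hyperplane.

The argument closest to ours is the one given for plane curves in \cite{PS}. There, biduality and Zariski's theorem confine $\cW(X)$ to finitely many lines \cite[Proposition 2.4, Lemma 2.8]{PS}, and the general point of each line is shown to be uniform \cite[Proposition 3.3]{PS}. We borrow this plan, but use none of these results. The new step, which makes the plan work in every dimension, is Proposition \ref{prop:degree}. The conclusion resembles B.~Segre's theorem on the linearity of the locus of centres of non--birational projections, for which see \cite{CC}.

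\medskip
\textbf{Plan of the paper.} Section \ref{sec:prelim} states the classical results we need and compares the monodromy groups of nearby projections. In Section \ref{sec:degree} we study the degree of the branch locus. Section \ref{sec:nonuniform} contains the proofs of Theorem \ref{thm:main} and Corollary \ref{cor:smooth}. It also gives a quartic which is not a cone and has infinitely many non--uniform points, disproving \cite[Conjecture 1.7]{CCM}.

\medskip
\textbf{Notation.} We assume $d\geq2$, as otherwise $\cW(X)$ is empty. We write $Y^\sm$ and $Y^\sing$ for the smooth and singular loci of a variety $Y$, $T_xY$ for its embedded tangent space, and $\langle\ \rangle$ for linear span. A line is \emph{transverse} if it meets $X$ in exactly $d$ distinct points. The word \emph{general} refers to the Zariski topology, while \emph{near} and \emph{connected} refer to the Euclidean one. Recall that an irreducible variety is connected.

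\section{Preliminaries}\label{sec:prelim}

\subsection{Dual varieties}
Let $Y\subsetneq\bP^{n+1}$ be an irreducible projective variety. Its \emph{conormal variety} $N(Y)$ is the closure of the set of pairs $(x,H)$, where $x\in Y^\sm$ and $H$ is a hyperplane containing $T_xY$. It is irreducible of dimension $n$. Its image in the dual projective space is the \emph{dual variety} $Y^*$.

\begin{thm}[Biduality, {\cite[Chapter 1]{GKZ}}]\label{thm:bidual}
Exchanging the two factors identifies $N(Y)$ with $N(Y^*)$. In particular $Y^{**}=Y$, and for a smooth point $H$ of $Y^*$ the set $\{x\mid (x,H)\in N(Y)\}$ is a linear space contained in $Y$.
\end{thm}

\subsection{Branch locus}
Let $F$ be the equation of $X$. For a point $P$ with coordinate vector $p$, consider the polar $F_P=\sum p_i\,\partial F/\partial x_i$. If $P\notin X$ then $F_P(p)=d\cdot F(p)\neq0$, so $F_P$ is a non--zero form of degree $d-1$ and does not vanish identically on $X$. We set
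$$R_P=X\cap\{F_P=0\},\qquad B_P=\pi_P(R_P)\subset\bP^n,$$
both with the \emph{reduced} structure. They have pure dimension $n-1$. The set $R_P$ consists of $X^\sing$ and of the smooth points $x$ with $P\in T_xX$. Thus $B_P$ parametrises the non--transverse lines through $P$, and $\pi_P$ is a $d$--sheeted covering over its complement.

For an irreducible $S\subset X$ of dimension $n-1$, let $m_S(P)\geq0$ be the intersection multiplicity of $X$ and $\{F_P=0\}$ along $S$. B\'ezout's theorem reads
\begin{equation}\label{eq:bezout}
\sum_S m_S(P)\deg S=d(d-1).
\end{equation}
If $E$ runs over the prime divisors above $S$ in the normalisation of $X$, then \cite[Example 1.2.3]{Ful}
\begin{equation}\label{eq:ord}
m_S(P)=\sum_E\,[\bC(E):\bC(S)]\,\ord_E(F_P).
\end{equation}

\subsection{Monodromy}
A transverse line $l$ through $P$ is a base point in $\bP^n\smallsetminus B_P$. It realises $M(\pi_P)$ as a group $M(P,l)\subseteq\aut(l\cap X)$, namely the image of $\pi_1(\bP^n\smallsetminus B_P,l)$.

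\begin{thm}[Zariski, {\cite[Theorem 3.22]{Voi}}]\label{thm:zariski}
If a line $L\subset\bP^n$ meets a reduced hypersurface $B$ in exactly $\deg B$ distinct points, then $\pi_1(L\smallsetminus B)\to\pi_1(\bP^n\smallsetminus B)$ is surjective.
\end{thm}

\begin{lem}\label{lem:near}
Let $l_0$ be a transverse line through $P_0\notin X$. For a pair $(P,l)$ near $(P_0,l_0)$, with $P\in l$, identify $l\cap X$ with $l_0\cap X$ by continuity. Then $M(P_0,l_0)\subseteq M(P,l)$, and equality holds if $\deg B_P=\deg B_{P_0}$.
\end{lem}
\begin{proof}
We project onto a fixed hyperplane $\Pi\not\ni P_0$. Then $B_P\subset\Pi$ is the zero set of the discriminant of $t\mapsto F(y+tp)$, a form in $y$ which varies continuously with $p$. Moving the base point along a short path respects our identification, so we may assume that $l$ passes through $y_0=l_0\cap\Pi$.

A general line $L\subseteq\Pi$ through $y_0$ meets $B_{P_0}$ in $b=\deg B_{P_0}$ distinct points. Remove from $L$ small open discs around them, with disjoint closures, leaving a compact set $L'\ni y_0$. For $P$ in a small ball $U$ around $P_0$, the hypersurface $B_P$ misses $L'$ and, by continuity of roots, meets every disc. The fibres $\pi_P^{-1}(y)$ form a covering of $U\times L'$. Hence the subgroup $G\subseteq M(P,l)$ induced by the loops in $L'$ is the same for all $P\in U$.

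If $\deg B_P=b$, each disc contains exactly one point of $B_P$. Then $L'$ is a deformation retract of $L\smallsetminus B_P$, and $G=M(P,l)$ by Theorem \ref{thm:zariski}. This applies in particular to $P=P_0$, and both assertions follow.
\end{proof}

\section{The degree of the branch locus}\label{sec:degree}
In this section we fix a linear space $\Lambda\subseteq\bP^{n+1}$ not contained in $X$.

\begin{defn}
A property holds for \emph{linearly general} $P\in\Lambda$ if it holds at every point of $\Lambda\smallsetminus X$ outside finitely many proper linear subspaces of $\Lambda$.
\end{defn}

We first control the degree of $R_P$, and then pass to its image $B_P$. Let $\gamma\colon X^\sm\to X^*$ be the Gauss map $x\mapsto T_xX$. By generic smoothness, we can fix a dense Zariski open set $X_0\subseteq X^\sm$ on which $\gamma$ is a submersion into $(X^*)^\sm$.

\begin{lem}\label{lem:mult}
If $P\notin X$, then $m_S(P)=1$ for every component $S$ of $R_P$ meeting $X_0$. The numbers $m_S(P)$ with $S\cap X_0=\emptyset$, as well as $\deg R_P$, are constant for linearly general $P\in\Lambda$.
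\end{lem}
\begin{proof}
The point $P$ defines a hyperplane in the dual space, whose equation pulls back to $F_P$ under $\gamma$. Since $P\notin X=X^{**}$, this hyperplane is transverse to $(X^*)^\sm$. So $F_P$ vanishes only simply on $X_0$.

Only finitely many $S$ of dimension $n-1$ are disjoint from $X_0$, and only finitely many divisors $E$ lie above them. The form $F_P$ is linear in $p$. Therefore the points of $\Lambda$ at which $\ord_E(F_P)$ exceeds its minimum on $\Lambda$ form a proper linear subspace. Away from these subspaces the multiplicities in question are constant by \eqref{eq:ord}. The total degree of the other components of $R_P$ is then constant by \eqref{eq:bezout}.
\end{proof}

Let $P\in\Lambda\smallsetminus X$, let $S$ be a component of $R_P$, and let $K=K(P,S)$ be the cone over $S$ with vertex $P$. It is an irreducible hypersurface, and its tangent hyperplane is constant along a general ruling $\langle P,x\rangle$. By generic smoothness of $S\to\pi_P(S)$, for general $x\in S$ we have
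\begin{equation}\label{eq:tangent}
T_xK=\langle P,T_xS\rangle,\qquad\text{and}\qquad T_xK=T_xX\ \text{ if }S\nsubseteq X^\sing.
\end{equation}
The second equality follows from the first, because $T_xX$ contains $P$ and $T_xS$.

\begin{defn}
The cone $K$ is \emph{stationary} if its general tangent hyperplane contains $\Lambda$. The component $S$ is stationary if its cone is.
\end{defn}

\begin{lem}\label{lem:stationary}
The stationary components of $R_P$ and their cones do not depend on $P\in\Lambda\smallsetminus X$.
\end{lem}
\begin{proof}
Let $K=K(P,S)$ be stationary, with reduced equation $\Phi$, and let $Q\in\Lambda\smallsetminus X$. We have $S\subseteq R_Q$: this is clear if $S\subseteq X^\sing$, and follows from \eqref{eq:tangent} otherwise. The polar $\Phi_Q$ vanishes on $K$ and has smaller degree than $\Phi$, so it is zero. Thus $K$ is a cone with vertex $Q$. As it contains $S$, it equals $K(Q,S)$.
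\end{proof}

\begin{lem}\label{lem:onepoint}
For linearly general $P\in\Lambda$, the general ruling of each non--stationary cone $K(P,S)$ contains exactly one point of $R_P$.
\end{lem}
\begin{proof}
Put $Y_0=X$, and let $Y_1,\dots,Y_s$ be the components of $X^\sing$ of dimension $n-1$. Let $Z_i\subset N(Y_i)$ be the set of pairs $(x,H)$ such that $H$ is a singular point of $Y_i^*$, or lies on some $Y_j^*$ which does not contain $Y_i^*$. It is a proper closed subset, so $\dim Z_i\leq n-1$. For each irreducible component $C$ of each $Z_i$, consider the linear space
$$A_C=\bigcap_{(x,H)\in C}H.$$
We take $P\in\Lambda\smallsetminus X$ outside all those $A_C$ which do not contain $\Lambda$.

Let $S$ be a non--stationary component of $R_P$, with cone $K$. If $S\subseteq X^\sing$, define $i$ by $S=Y_i$; otherwise put $i=0$. By \eqref{eq:tangent}, the pairs $(x,T_xK)$ with $x\in S$ general lie in $N(Y_i)$, and their closure is irreducible of dimension $n-1$. If it were contained in $Z_i$, it would be a component $C$ of $Z_i$ with $P\in A_C$. Our choice of $P$ would then force $\Lambda\subseteq A_C$, making $S$ stationary. Hence $(x,T_xK)\in N(Y_i)\smallsetminus Z_i$ for general $x\in S$.

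Now let $l$ be a general ruling of $K$, and $H$ the tangent hyperplane along it. The rulings form a family of dimension $n-1$, so $l$ avoids any given subvariety of $R_P$ of dimension at most $n-2$. Thus $l$ meets $R_P$ only at general points of components whose cone is $K$, and the previous paragraph applies to each of these components. If $x\neq x'$ were two points of $l\cap R_P$, we would get
$$(x,H)\in N(Y_i)\smallsetminus Z_i,\qquad (x',H)\in N(Y_j)\smallsetminus Z_j$$
for some $i,j$. Since $H\in Y_i^*\cap Y_j^*$, the definition of $Z_i$ and $Z_j$ shows that $Y_i^*=Y_j^*$ and that $H$ is a smooth point of this variety. By Theorem \ref{thm:bidual}, $Y_i=Y_j$ and $l=\langle x,x'\rangle\subseteq Y_i\subseteq X$. This contradicts $P\notin X$.
\end{proof}

We denote by $\Lambda^\circ$ the complement in $\Lambda$ of $X$ and of the finitely many proper linear subspaces excluded in Lemmas \ref{lem:mult} and \ref{lem:onepoint}. It is connected and dense in $\Lambda$.

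\begin{prop}\label{prop:degree}
The degree of $B_P$ is constant for $P\in\Lambda^\circ$.
\end{prop}
\begin{proof}
This degree is the sum of the degrees of the distinct cones $K(P,S)$. The stationary cones give a constant contribution by Lemma \ref{lem:stationary}. By Lemma \ref{lem:onepoint}, the non--stationary components have distinct cones, and each is projected birationally from $P\notin S$, so that $\deg K(P,S)=\deg S$. They therefore contribute
$$\deg R_P-\sum_{S\text{ stationary}}\deg S,$$
which is constant by Lemmas \ref{lem:mult} and \ref{lem:stationary}.
\end{proof}

\begin{lem}\label{lem:transp}
Let $P\in\Lambda^\circ$, and let $S$ be a non--stationary component of $R_P$ meeting $X_0$. Then a small loop around $\pi_P(S)$ at a general point acts as a transposition.
\end{lem}
\begin{proof}
On $X^\sm$, the polar $F_P$ cuts out the ramification divisor of $\pi_P$. As $m_S(P)=1$, the ramification index along $S$ is $2$. By Lemma \ref{lem:onepoint}, the fibre over a general point of $\pi_P(S)$ contains one point of $S$, and $\pi_P$ is \'etale at all its other points.
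\end{proof}

\section{The locus of non--uniform points}\label{sec:nonuniform}
We begin with the analogue of \cite[Proposition 3.3]{PS}; see \cite{BBBY} for a general result of this kind. The use of pairs of points comes from the standard proof of the Uniform Position Principle \cite[p.~111]{ACGH}.

\begin{prop}\label{prop:hyperplane}
Every hyperplane $\Lambda\subset\bP^{n+1}$ contains a uniform point.
\end{prop}
\begin{proof}
We first find one transposition. A hyperplane which misses $\Lambda^\circ$ cuts $\Lambda$ along a component of $\Lambda\smallsetminus\Lambda^\circ$, so such hyperplanes lie in finitely many pencils. Since $X=X^{**}$ is not linear, $X^*$ is neither a point nor a line. Hence, for general $x\in X_0$, the hyperplane $T_xX$ differs from $\Lambda$ and contains a point $P\in\Lambda^\circ$. A component of $R_P$ through $x$ is non--stationary by \eqref{eq:tangent}. So $M(\pi_P)$ contains a transposition by Lemma \ref{lem:transp}.

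Let $\Omega\subset X\times X$ be the set of pairs of distinct points $(y,z)$ such that the line $l=\langle y,z\rangle$ is transverse and misses $\Lambda\smallsetminus\Lambda^\circ$. Such a line meets $\Lambda$ in a single point $Q\in\Lambda^\circ$. By Proposition \ref{prop:degree} and Lemma \ref{lem:near}, the condition
$$\text{the transposition }(y\ z)\text{ belongs to }M(Q,l)$$
is open and closed on $\Omega$. It holds for some pair on a general line through $P$. But $\Omega$ is Zariski open in the irreducible variety $X\times X$, hence connected. The condition thus holds on all of $\Omega$, and $M(\pi_P)$ contains every transposition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We claim that, for every linear space $\Lambda$, the set $\cW(X)\cap\Lambda$ is the complement of $X$ in a finite union of linear subspaces of $\Lambda$. We argue by induction on $\dim\Lambda$. The claim is trivial if $\Lambda$ is a point or if $\Lambda\smallsetminus X\subseteq\cW(X)$.

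Otherwise $\Lambda$ contains a uniform point. By Lemma \ref{lem:near} all nearby points are uniform, so some point of $\Lambda^\circ$ is uniform. By Proposition \ref{prop:degree} and Lemma \ref{lem:near}, the order of $M(\pi_P)$ is locally constant on the connected set $\Lambda^\circ$, so every point of $\Lambda^\circ$ is uniform. Therefore $\cW(X)\cap\Lambda$ lies in finitely many proper linear subspaces of $\Lambda$, and the inductive hypothesis proves the claim.

For $\Lambda=\bP^{n+1}$ we obtain $\cW(X)=(\Lambda_1\cup\dots\cup\Lambda_r)\smallsetminus X$. By Proposition \ref{prop:hyperplane}, no $\Lambda_i$ contains a hyperplane.
\end{proof}

The proof of the main theorem is now complete. We turn to smooth hypersurfaces.

\begin{proof}[Proof of Corollary \ref{cor:smooth}]
Suppose that $\cW(X)$ is infinite. By Theorem \ref{thm:main}, $n\geq2$ and there is a line $\Lambda\nsubseteq X$ with no uniform point. Take $P\in\Lambda^\circ$ and a component $S$ of $R_P$, with cone $K$. The Gauss map is finite, being given by forms of degree $d-1\geq1$ with no common zero. So $K^*=\gamma(S)$ has dimension $n-1$. If $S$ were stationary, $K^*$ would be the whole $\bP^{n-1}$ of hyperplanes containing $\Lambda$. Biduality would give $K=\Lambda$, which is impossible as $\dim K\geq2$.

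Moreover $S$ meets $X_0$. Otherwise Lemma \ref{lem:mult} would give $S\subseteq R_Q$ for all $Q\in\Lambda^\circ$, and $S$ would be stationary by \eqref{eq:tangent}. By Lemma \ref{lem:transp} and Theorem \ref{thm:zariski}, the transitive group $M(\pi_P)$ is then generated by transpositions. So it is $S_d$, a contradiction.
\end{proof}

Codimension $2$ is attained by suitable cones over plane curves, as observed in \cite{CCM}. It is also attained by hypersurfaces which are not cones.

\begin{exa}\label{ex:revolution}
For $n\geq2$, let $X$ be the quartic of revolution
$$(x_0^2+\dots+x_{n-1}^2)^2+x_n^4+x_{n+1}^4=0,$$
and let $\Lambda=\{x_n=x_{n+1}=0\}$. The singular locus is $X\cap\Lambda$, of dimension $n-2$, so $X$ is irreducible and reduced. It is not a cone, because the partial derivatives of its equation are linearly independent.

An orthogonal change of $x_0,\dots,x_{n-1}$ takes any $P\in\Lambda\smallsetminus X$ to $(1:0:\ldots:0)$. The involution $x_0\mapsto-x_0$ then acts non--trivially on the general fibre of $\pi_P$ and commutes with the monodromy. As $S_4$ has trivial centre, $P$ is not uniform. Hence $\cW(X)\supseteq\Lambda\smallsetminus X$. This disproves \cite[Conjecture 1.7]{CCM}, according to which only cones can have infinitely many non--uniform points.
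\end{exa}

\begin{rmk}\label{rmk:reading}
The clause on rational curves in \cite[Theorem 1.2]{CCM} describes $\cW(X)$ on the assumption that it does \emph{not} lie in finitely many linear spaces of codimension $2$. This is the assumption under which it is derived there, and by Theorem \ref{thm:main} it is never satisfied.

The clause cannot be read as a statement about every $X$ whose singular locus is a union of two or more copies of $\bP^{n-1}$. Indeed, the irreducible quartic $(x_1^2-x_2^2)^2=x_0^3x_2$ is singular exactly along the two spaces $\{x_0=0,\ x_1=\pm x_2\}$. The point $(0:1:0:\ldots:0)$ is non--uniform, by the argument of Example \ref{ex:revolution}. However, it lies outside the tangent cone $(x_1-x_2)^2=0$ at $(0:1:1:0:\ldots:0)$.
\end{rmk}

\end{document}
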